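# A short proof of the Eyring–Kramers law for the zero-field Blume–Capel model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim proved the Eyring–Kramers law and the Markov chain reduction for the Blume–Capel model with zero chemical potential and zero field on a box. We give a short, self-contained proof with the same explicit prefactor. It uses one counting lemma and the series and parallel laws for resistors. The method also settles the periodic case, where the answer depends on parity: direct transitions between the plus and minus ground states survive at zero temperature exactly when the shorter side of the torus is odd.

## 1. Introduction

Fix $5\le K\le L$ and let $\Lambda=\{1,\dots,K\}\times\{1,\dots,L\}$, with open boundary (the *box*) or periodic boundary (the *torus*). Rows have $K$ sites and columns have $L$ sites. Put
$$p=1\text{ on the box},\qquad p=2\text{ on the torus},\qquad \Gamma=p(K+1).$$
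A configuration $\sigma\in\{-1,0,1\}^\Lambda$ has energy
$$H(\sigma)=\sum_{\text{bonds }xy}(\sigma(x)-\sigma(y))^2 .$$
A *move* changes one spin to either of the other two values. The Metropolis dynamics $\sigma_\beta(t)$ makes each move at rate $e^{-\beta[\Delta H]_+}$ and is reversible for $\mu_\beta=e^{-\beta H}/Z_\beta$. The ground states are the constant configurations, $S=\{-\mathbf 1,\mathbf 0,\mathbf 1\}$.

Let $\tau_B$ be the hitting time of $B$. The capacity $\operatorname{Cap}_\beta(s,B)$ is the minimum of the Dirichlet form over functions equal to $1$ at $s$ and $0$ on $B$. Let $Y_\beta(t)=\sigma_\beta(e^{\beta\Gamma}t)$. Its *trace* $X_\beta$ on $S$ is obtained by stopping the clock outside $S$. Limits are as $\beta\to\infty$ unless stated otherwise.

The prefactor involves a small network, the *ladder*. Its vertices are $u_1,\dots,u_K$, $v_1,\dots,v_{K-1}$ and a ground $g=u_0=v_0$. Its unit resistors are
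$$u_hu_{h-1}\ \ (1\le h\le K),\qquad v_hv_{h-1},\ u_hv_h\ \ (1\le h\le K-1),\qquad v_hg\ \ (1\le h\le K-2).$$
In particular two resistors join $v_1$ to $g$. Let $\rho_K$ be the effective resistance between $u_K$ and $g$.

**Theorem 1** (Kim [5, Theorems 2.7, 2.8, 2.13, 3.3]). *On the box, let $n=2$ if $K<L$ and $n=4$ if $K=L$, and put*
$$\kappa=\frac{K(L-4)+2\rho_K}{2n}.$$

*(a) Started in $S$, the trace $X_\beta$ converges in law to the chain with rate $1/\kappa$ in each direction between $\mathbf 0$ and $\pm\mathbf 1$, and rate $0$ between $-\mathbf 1$ and $\mathbf 1$. The expected time that $Y_\beta$ spends outside $S$ during a fixed time interval tends to $0$. Also $\mathbb P_{-\mathbf 1}(\tau_{\mathbf 0}<\tau_{\mathbf 1})\to1$.*

*(b) The following limits hold, as do their images under $\sigma\mapsto-\sigma$.*

| $s$ | $B$ | $\lim e^{-\beta\Gamma}\,\mathbb E_s\tau_B$ | $\lim e^{\beta\Gamma}\operatorname{Cap}_\beta(s,B)$ |
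|---|---|---|---|
| $-\mathbf 1$ | $\{\mathbf 0,\mathbf 1\}$ or $\{\mathbf 0\}$ | $\kappa$ | $1/(3\kappa)$ |
| $\mathbf 0$ | $\{-\mathbf 1,\mathbf 1\}$ | $\kappa/2$ | $2/(3\kappa)$ |
| $\mathbf 0$ | $\{\mathbf 1\}$ | $2\kappa$ | $1/(3\kappa)$ |
| $-\mathbf 1$ | $\{\mathbf 1\}$ | $3\kappa$ | $1/(6\kappa)$ |

*(c) As $K\to\infty$, $\kappa/(KL)$ tends to $1/4$ for $K<L$ and to $1/8$ for $K=L$.*

Our $\rho_K$ is $1/\mathfrak c_K$ in the notation of [5], so $\kappa$ is exactly Kim's constant.

### Previous proofs

Kim's proof describes all configurations reachable at energy at most $\Gamma$, in terms of typical and gateway configurations. It then constructs test functions and test flows for the Dirichlet and generalized Thomson principles. It imports the energy barrier from Nardi and Zocca [9], and the convergence theorem from Beltrán and Landim [1]. The classification of low-energy configurations and the estimates on equilibrium potentials come from work of Kim and Seo.

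For the Ising and Potts models, Kim and Seo [7] replaced the test flows by an $H^1$-approximation. That method still uses a full description of the saddle plateau and a test function built on it. Kim [6] proved a general reduction theorem for Metropolis dynamics, which takes the landscape of the particular model as input. I know of no proof of Theorem 1 other than [5].

### What is new

The proof in Sections 2–4 uses none of these results. It relies only on textbook facts about finite Markov chains and resistor networks.

* The global analysis of the landscape is replaced by Lemma 3, which concerns a single value of the number of plus spins. The remaining geometry is a list of single-spin moves.
* We let $\beta\to\infty$ before computing anything. This removes the test functions, the test flows and the estimates on equilibrium potentials. All capacities and mean times are then read off from one three-state chain.

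Section 5 derives the large-deviation results of [5] for both boundary conditions, and corrects one limit law. Section 6 treats the torus, which is only sketched in [5].

**Theorem 2.** *On the torus, let $n=L$ if $K<L$ and $n=2L$ if $K=L$, and put $R=(K+2)(L-4)/(4nK)$. The trace converges to a chain with rate $\alpha$ in each direction between $\mathbf 0$ and $\pm\mathbf 1$, and rate $\delta$ in each direction between $-\mathbf 1$ and $\mathbf 1$, where*
$$\frac1{R+8/(nK)}\le\alpha\le\alpha+\delta\le\frac1R .$$
*Moreover, $\delta=0$ if $K$ is even and $\delta>0$ if $K$ is odd.*

It follows that the periodic statements of [5] hold for even $K$ and need a correction for odd $K$.

Several ingredients are borrowed. Contracting wells to points goes back to the potential-theoretic approach; see [3] and [2, Ch. 16]. The use of the trace comes from [1]. Counting non-constant rows and columns is the "bridges and crosses" idea of [9]. The bands, steps and ladder appear in [5], and the periodic bands and steps in [7].

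## 2. The bottleneck

Sections 2 and 3 apply to both boundary conditions. Call a configuration *low* if $H\le\Gamma$. A move or path is low if all its configurations are low.

**Flip rule.** Suppose that $\sigma$ takes only two values $a,b$ with $|a-b|=1$, that every site agrees with some neighbour, and that $H(\sigma)\ge\Gamma-p$. Then every low move from $\sigma$ is a flip $a\leftrightarrow b$, and for such a flip
$$\Delta H=\#\{\text{agreeing neighbours}\}-\#\{\text{disagreeing neighbours}\}.\tag{1}$$
To see this, take $\{a,b\}=\{0,1\}$ by symmetry. Changing a $0$ to $-1$ raises the energy of each of its bonds, of which there are at least $2p$. Changing a $1$ to $-1$ costs $4$ per agreeing neighbour. Either change takes $H$ above $\Gamma$.

A *band* of $b$ in $a$ of thickness $j$ equals $b$ on $j$ consecutive rows and $a$ elsewhere, where $|a-b|=1$ and $2\le j\le L-2$. On the box these rows must include the top or bottom row. If $K=L$, we also allow columns in place of rows. A band has energy $pK=\Gamma-p$, and by the flip rule all its neighbours have energy at least $\Gamma$.

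Let $V(\sigma)$ be the number of spins equal to $1$, and let $V_*=K\lfloor L/2\rfloor$.

**Lemma 3.** *A low configuration with $V=V_*$ is a band of $1$ in $0$.*

*Proof.* Let $A=\{\sigma=1\}$ and $A'=\{\sigma=-1\}$, and write $\partial$ for the bond boundary. Comparing bond by bond,
$$|\partial A|+|\partial A'|\le H(\sigma)\le p(K+1).\tag{2}$$
Call a row or column *mixed* if it meets both $A$ and $A^c$. Each mixed line contains at least $p$ bonds of $\partial A$. So the numbers $k$ of mixed columns and $\ell$ of mixed rows satisfy $k+\ell\le K+1$.

Suppose $k<K$ and $\ell<L$. Every row meets every column, so the unmixed lines all lie in $A$ or all lie in $A^c$. The other set then has at most $k\ell\le(K+1)^2/4$ sites. This is impossible: both sets have at least $V_*\ge K(K-1)/2$ sites, and $K\ge5$.

If $\ell=L>K$, then $L=K+1$ and $k=0$. So $K+1$ divides $|A|=K\lfloor L/2\rfloor$, which is also impossible.

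Hence, after transposing if necessary when $K=L$, we have $k=K$ and $\ell\le1$. Since $K$ divides $|A|$, there cannot be exactly one mixed row. So $A$ is a union of rows. Each of its interfaces costs $K$, so by (2) it has exactly $p$ interfaces, and $|\partial A'|\le p$. A nonempty proper subset of $\Lambda$ has at least $2p$ boundary bonds. Therefore $A'=\emptyset$. ∎

A move changes $V$ by at most one. With the symmetry $\sigma\mapsto-\sigma$, the lemma gives:

**(B)** *Every low path from $\pm\mathbf 1$ to another ground state passes through a band of $\pm1$ in $0$.*

Such a path reaches energy $\Gamma$ at the next move. Conversely, raise the spins by one, row by row and from left to right, first from $-\mathbf 1$ to $\mathbf 0$ and then from $\mathbf 0$ to $\mathbf 1$. This gives a low path $\eta_0,\dots,\eta_{2KL}$. So the energy barrier between any two ground states is exactly $\Gamma$.

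## 3. The limiting network

Consider a finite connected network with conductances $w$ and a set $S$ of terminals. For $\varphi:S\to\mathbb R$, put
$$\mathcal E(f)=\sum_{\text{edges }xy}w(x,y)(f(x)-f(y))^2,\qquad q(\varphi)=\min_{f|_S=\varphi}\mathcal E(f).$$
The minimiser is the harmonic extension $\sum_s\varphi(s)h_s$, where $h_s(x)$ is the probability that the network walk from $x$ first enters $S$ at $s$. For $s\ne t$, summation by parts gives $\mathcal E(h_s,h_t)=-r(s,t)$, where
$$r(s,t)=\sum_xw(s,x)h_t(x).\tag{3}$$
Thus $r$ is symmetric. Since $\sum_sh_s=1$,
$$q(\varphi)=\sum_{\{s,t\}\subset S}r(s,t)(\varphi(s)-\varphi(t))^2.\tag{4}$$

The process $Y_\beta$ makes the move $\sigma\to\sigma'$ at rate $w_\beta(\sigma,\sigma')/m(\sigma)$, where
$$m=e^{-\beta H},\qquad w_\beta(\sigma,\sigma')=e^{\beta(\Gamma-\max\{H(\sigma),H(\sigma')\})}.$$
Write $\mathcal E_\beta,q_\beta,r_\beta$ for this network, with the ground states as terminals. Since $m=1$ on $S$, formula (3) says that $r_\beta$ is the jump rate of the trace $X_\beta$.

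Each conductance $w_\beta$ tends to $0$, equals $1$, or tends to $\infty$. Accordingly, define a network $\mathcal N$ as follows. Delete the configurations that are not low, and contract each connected component of $\{H<\Gamma\}$ to a point. Give the remaining edges conductance $1$, keeping parallel edges.

The *well* $W_a$ is the component of $\{H<\Gamma\}$ containing the constant configuration $a$. By Section 2 the three wells are distinct and lie in one component of $\mathcal N$. We discard all other components. Let $q$ and $r$ refer to $\mathcal N$, with the wells as terminals, and let $X$ be the irreducible chain on $S$ with rates $r$.

**Proposition 4.** *We have $r_\beta\to r$, so $X_\beta\to X$ in law. For $s\in S$ and nonempty $B\subset S\setminus\{s\}$:*

1. *$\sup_t\mathbb P_s(Y_\beta(t)\notin S)\to0$;*
2. *under $\mathbb P_s$, the law and the mean of $e^{-\beta\Gamma}\tau_B$ converge to those of the hitting time of $B$ by $X$;*
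3. *$e^{\beta\Gamma}\operatorname{Cap}_\beta(s,B)\to\frac13\min\{q(\varphi):\varphi(s)=1,\ \varphi|_B=0\}$.*

*Proof.* Regard the minimiser for $q(\varphi)$ as a function of configurations, extended by zero. It is constant across every edge with $w_\beta\to\infty$, so $\limsup q_\beta(\varphi)\le q(\varphi)$.

The minimisers for $q_\beta(\varphi)$ are bounded by $\max|\varphi|$ and have bounded energy. Any subsequential limit is therefore constant across the edges with $w_\beta\to\infty$, and so defines a function on $\mathcal N$. Keeping only the edges of $\mathcal N$ gives $\liminf q_\beta(\varphi)\ge q(\varphi)$. Thus $q_\beta\to q$, and $r_\beta\to r$ by (4). Item 3 follows because the Dirichlet form is $e^{-\beta\Gamma}\mathcal E_\beta/Z_\beta$ and $Z_\beta\to3$.

Let $\epsilon_\beta=\sum_{\sigma\notin S}m(\sigma)$, which tends to $0$. Reversibility gives $\mathbb P_s(Y_\beta(t)=\sigma)\le m(\sigma)$, which proves item 1.

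Let $T$ and $T'$ be the hitting times of $B$ by $Y_\beta$ and $X_\beta$. Let $G(x,y)$ be the mean time that $Y_\beta$, started at $x$, spends at $y$ before $T$. By reversibility and the strong Markov property,
$$G(s,\sigma)=m(\sigma)G(\sigma,s)\le m(\sigma)G(s,s)\le m(\sigma)\,\mathbb E_sT'.$$
Summing over $\sigma\notin S$ gives $\mathbb E_s|T-T'|\le\epsilon_\beta\,\mathbb E_sT'$. The law and the mean of a hitting time of an irreducible three-state chain are continuous in its rates. This proves item 2. ∎

## 4. The box: proof of Theorem 1

We compute $r$ by following the low moves outward from the bands. Fix consecutive spin values $a,b$ and one of the $n$ sides of length $K$, drawn as the bottom. Let $F_j$ be the band of $b$ in $a$ of thickness $j$ along that side.

**Between the bands.** By (1), the low moves from $F_j$ flip one of the four end sites of the two rows next to the interface.

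For $2\le j\le L-3$, a *step* is obtained from $F_j$ by putting $b$ on the first $h$ sites, or on the last $h$ sites, of row $j+1$, where $1\le h\le K-1$. A step has energy $\Gamma$, so a site can flip only if at least half of its neighbours disagree with it. Only the two sites at the break in row $j+1$ qualify. Every other site has at most one disagreeing neighbour, and the corners of the box have none.

Thus $F_j$ and $F_{j+1}$ are joined by two paths of $K$ edges, with no side branches. Together they have resistance $K/2$.

**At the ends.** Let $[i,h]$ equal $b$ on the first $i$ sites of row 1 and the first $h$ sites of row 2, and $a$ elsewhere. Put $u_h=[K,h]$ and $v_h=[K-1,h]$, so that $u_K=F_2$. For $1\le h\le K-1$, both $u_h$ and $v_h$ have energy $\Gamma$. The flip rule gives all their low moves:

| configuration | sites that can flip | results, in the same order |
|---|---|---|
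| $u_h$ | $(h,2),\ (h+1,2),\ (K,1)$ | $u_{h-1},\ u_{h+1},\ v_h$ |
| $v_h$, $h\le K-2$ | $(h,2),\ (h+1,2),\ (K,1),\ (K-1,1)$ | $v_{h-1},\ v_{h+1},\ u_h,\ [K-2,h]$ |
| $v_{K-1}$ | $(K-1,2),\ (K,1)$ | $v_{K-2},\ u_{K-1}$ |

The exits $u_0$, $v_0$ and $[K-2,h]$ have energy $K$. They lie in $W_a$, because erasing row 2 and then row 1 from right to left never raises the energy. So the table describes exactly the ladder, with $g=W_a$.

Its mirror image is a second ladder from $F_2$ to $W_a$. Exchanging $a$ with $b$ and top with bottom gives two ladders from $F_{L-2}$ to $W_b$.

**The whole network.** We have found a *channel* from $W_a$ to $W_b$, made of two parallel ladders, then $L-4$ pairs of parallel paths, then two parallel ladders. Its resistance is
$$\frac{\rho_K}2+(L-4)\frac K2+\frac{\rho_K}2=n\kappa .$$
We listed all low moves, so no other edge of $\mathcal N$ touches an interior vertex of the channel.

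An interior configuration has at least $K-1$ non-constant columns, each with $b$ below $a$, and at most two non-constant rows. It therefore determines the chosen side. So there are $n$ channels from $W_0$ to $W_1$ and $n$ from $W_0$ to $W_{-1}$, all with disjoint interiors.

By (B), removing these interiors leaves the three wells in different components. In the minimisation defining $q$, we can take $f$ constant on each remaining component, so only the channels contribute. The parallel law gives
$$r(\mathbf 0,\pm\mathbf 1)=1/\kappa,\qquad r(-\mathbf 1,\mathbf 1)=0 .$$

Proposition 4 now gives (a) and the capacities in (b). The chain $X$ waits a mean time $\kappa$ at $\pm\mathbf 1$ and $\kappa/2$ at $\mathbf 0$. Its mean time $t$ from $\mathbf 0$ to $\mathbf 1$ satisfies $t=\kappa/2+(\kappa+t)/2$. So $t=2\kappa$, and the mean time from $-\mathbf 1$ to $\mathbf 1$ is $3\kappa$. This completes (b).

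Finally, the path $u_K,u_{K-1},u_{K-2},v_{K-2},g$ shows that $\rho_K\le4$, which gives (c). ∎

**Remark (the value of $\rho_K$).** Send a unit current from $u_K$ to $g$, and let $x_h\in\mathbb R^2$ be the potentials at $(u_h,v_h)$, with $x_0=0$. Put
$$M=\begin{pmatrix}3&-1\\-1&4\end{pmatrix},\qquad M'=\begin{pmatrix}2&-1\\-1&2\end{pmatrix}.$$
Kirchhoff's equations are $x_{h+1}+x_{h-1}=Mx_h$ for $1\le h\le K-2$, and $M'x_{K-1}-x_{K-2}=(1,0)^{\mathsf T}$. Write the eigenvalues $(7\pm\sqrt5)/2$ of $M$ as $2\cosh\theta_\pm$. Then $x_{K-2}=Q_Kx_{K-1}$, where $Q_K$ has the eigenvectors of $M$ and the eigenvalues $\sinh((K-2)\theta_\pm)/\sinh((K-1)\theta_\pm)$. Hence
$$\rho_K=1+\big[(M'-Q_K)^{-1}\big]_{11}.$$
Letting $K\to\infty$ gives $1/\rho_K\to0.4350\ldots$, as in [5, Lemma A.1].

## 5. The large-deviation results

We derive [5, Theorems 2.3 and 2.4] for both boundary conditions, with one correction. The energy barrier was found in Section 2.

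**Transition times.** For $s$ and $B$ as in Proposition 4, the hitting time of $B$ by $X$ is almost surely positive and has finite mean. Hence $\beta^{-1}\log\tau_B\to\Gamma$ in probability, and $\beta^{-1}\log\mathbb E_s\tau_B\to\Gamma$.

The limit law of $\tau_B/\mathbb E_s\tau_B$ is exponential when $B=S\setminus\{s\}$. It is also exponential when $B=\{\mathbf 0\}$, since $X$ jumps to $\mathbf 0$ at the same rate from both other states.

Theorem 2.4(1) of [5] asserts an exponential limit for $B=\{\mathbf 1\}$ and $B=\{-\mathbf 1\}$ as well. This is incorrect. On the box, first-step analysis for $X$ shows that the limiting Laplace transform of $\tau_{\mathbf 1}/(\kappa e^{\beta\Gamma})$ is
$$\frac1{1+3z+z^2}\ \text{ from }-\mathbf 1,\qquad\frac{1+z}{1+3z+z^2}\ \text{ from }\mathbf 0 .$$

**Spectral gap.** We use a standard device for the Ising model (see [2, Ch. 17]). The rearrangement inequality on each bond gives
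$$H(\sigma\vee\eta)+H(\sigma\wedge\eta)\le H(\sigma)+H(\eta).$$
So, with $\eta_i$ as in Section 2, the monotone path $\sigma\vee\eta_i$ leads from $\sigma$ to $\mathbf 1$ at energy at most $H(\sigma)+\Gamma$. It has at most $2KL$ edges, each with $w_\beta\ge m(\sigma)$. By Cauchy–Schwarz,
$$m(\sigma)(f(\sigma)-f(\mathbf 1))^2\le2KL\,\mathcal E_\beta(f).$$
Summing over $\sigma$ shows that the spectral gap satisfies $\lambda_\beta\ge c_1e^{-\beta\Gamma}$.

Now let $f$ be the indicator of $W_1$. Every edge leaving $W_1$ has $w_\beta\le1$, and $Z_\beta\operatorname{Var}_{\mu_\beta}f\ge1/2$. Hence $\lambda_\beta\le c_2e^{-\beta\Gamma}$. The constants $c_1,c_2>0$ depend only on $K$ and $L$.

**Mixing time.** For $0<\epsilon<1/2$, a finite irreducible reversible continuous-time chain with gap $\lambda$ and stationary law $\mu$ satisfies [8, Ch. 20]
$$\lambda^{-1}\log\frac1{2\epsilon}\le t_{\rm mix}(\epsilon)\le\lambda^{-1}\log\frac1{\epsilon\min\mu}.$$
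Since $\log(1/\min\mu_\beta)=O(\beta)$, we get $\beta^{-1}\log t_{\rm mix}(\epsilon)\to\Gamma$.

## 6. The torus: proof of Theorem 2

Proposition 4 and spin symmetry give the convergence, with $\alpha=r(\mathbf 0,\pm\mathbf 1)$ and $\delta=r(-\mathbf 1,\mathbf 1)$.

Let $z$ be the sum of the four spins neighbouring a site, and let $\varepsilon=\pm1$. At that site,
$$\Delta H=4-2\varepsilon z\ \text{ for }0\to\varepsilon,\qquad\Delta H=4\varepsilon z\ \text{ for }\varepsilon\to-\varepsilon.\tag{5}$$
Let $D$ be the union of rows 1 and 2, and let $\chi$ be its indicator, a band of thickness 2. We use the following observation.

**(W)** *If $\sigma$ vanishes off $D$, $H(\sigma)<\Gamma$ and $\sigma\ne\pm\chi$, then $\sigma\in W_0$.*

Indeed, unless $\sigma=\mathbf 0$, some nonzero spin $\varepsilon$ disagrees with a neighbour in $D$. At that site $\varepsilon z\le2$, so erasing the spin does not raise $H$. Repeat until $\sigma=\mathbf 0$.

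### The bounds

There are $n$ bands of $1$ in $0$ of each thickness. A *step* is now such a band, of thickness at most $L-3$, with an arc of $h$ further $1$'s along one interface, where $1\le h\le K-1$. These bands and steps form the *bulk*.

By the flip rule, the low moves from a band are the flips next to an interface. The low moves from a step lengthen or shorten its arc at one end.

The bulk is divided into layers by the value of $V$, and the symmetries of the torus act transitively on each layer. Between thicknesses $j$ and $j+1$, the numbers of edges joining successive layers are $2nK$, then $4nK$ repeated $K-2$ times, then $2nK$. So the resistance between the two extreme layers is
$$(L-4)\Big(\frac2{2nK}+\frac{K-2}{4nK}\Big)=R .$$

Take the harmonic function on the bulk equal to $0$ at thickness $2$ and $1$ at thickness $L-2$. Extend it to the other low configurations by the indicator of $\{V>V_*\}$. By Lemma 3 and the list of moves, it changes only along bulk edges. It equals $1$ at $\mathbf 1$ and $0$ at $\mathbf 0$ and $-\mathbf 1$, so (4) gives $\alpha+\delta\le1/R$.

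For the lower bound, start from $\chi$ and erase $(i,1),(i,2),(i+1,1),(i+1,2)$ in order, for any $i$ modulo $K$. The energies are $\Gamma,\Gamma,\Gamma,\Gamma-2$, and the path ends in $W_0$ by (W). This gives $nK$ paths of length four, with disjoint interiors, from the first layer to $W_0$. Exchanging $0$ and $1$ gives as many from the last layer to $W_1$.

These paths and the bulk form a network of resistance $R+8/(nK)$ between $W_0$ and $W_1$. Its negative is an edge-disjoint network between $W_0$ and $W_{-1}$. Take $\varphi$ to be the indicator of $\mathbf 0$ in (4) and drop all other edges. This gives $2\alpha\ge2/(R+8/(nK))$.

### Parity

By (3), $\delta>0$ if and only if some low path joins $\mathbf 1$ to $-\mathbf 1$ and avoids $W_0$.

*Let $K$ be odd.* Starting from $\chi$, erase these sites in order:
$$(K,1),(K,2);\qquad(K-1,1),(K-2,1),\dots,(2,1);\qquad(1,2),(3,2),\dots,(K-2,2).$$
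The first move raises the energy to $\Gamma$. Every later move has $z=2$ and keeps it there. What remains is $(K+1)/2$ isolated $1$'s, at
$$(1,1),(2,2),(4,2),\dots,(K-1,2).$$
By (5), each of them can be changed to $-1$ at no cost. Now reverse the erasures with the opposite sign.

This joins $\chi$ to $-\chi$ through configurations of energy exactly $\Gamma$, none of which lies in a well. The networks above join $\pm\chi$ to $W_{\pm1}$ without meeting $W_0$. Hence $\delta>0$.

*Let $K$ be even.* Take a low path from $\mathbf 1$ to $-\mathbf 1$. By Lemma 3 it visits the bulk, and $V<V_*$ after its last visit. That visit is therefore at a band of thickness 2, which by symmetry we take to be $\chi$. The next configuration is $\chi$ with one spin erased. It has energy $\Gamma$ and satisfies:

1. $\sigma$ vanishes off $D$;
2. no $1$ is adjacent to a $-1$;
3. $|\partial\{\sigma=1\}|\equiv2\pmod4$.

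Property 3 holds because $2K+2\equiv2\pmod4$. We check with (5) that all three properties persist while the energy stays equal to $\Gamma$.

* A move off $D$ has $|z|\le1$, so it raises the energy and is not low.
* A move $0\leftrightarrow\varepsilon$ in $D$ of zero cost has $z=2\varepsilon$. At most three neighbours are nonzero, so exactly two equal $\varepsilon$ and the others are $0$. The move preserves property 2 and $|\partial\{\sigma=1\}|$.
* A move $\varepsilon\to-\varepsilon$ of zero cost has $z=0$. By property 2, all four neighbours are $0$. The move preserves property 2 and changes $|\partial\{\sigma=1\}|$ by $\pm4$.

The path eventually drops below energy $\Gamma$. The first configuration at which it does so still vanishes off $D$. It is not $\chi$, because the path has left the bulk for the last time. It is not $-\chi$, because its predecessor has at least two $1$'s by property 3. By (W) it lies in $W_0$. Hence $\delta=0$. ∎

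### Consequences

Put $\kappa'=1/\alpha$. Then $R\le\kappa'\le R+8/(nK)$. So as $K\to\infty$, $\kappa'$ tends to $1/4$ for $K<L$ and to $1/8$ for $K=L$.

For even $K$, Proposition 4 gives Theorem 1(a) and (b) on the torus, with $\kappa'$ in place of $\kappa$. This proves [5, Theorems 9.1 and 9.2] and the periodic case of [5, Theorem 2.7].

For odd $K$, Proposition 4 gives instead
$$\mathbb P_{-\mathbf 1}(\tau_{\mathbf 1}<\tau_{\mathbf 0})\to\frac\delta{\alpha+\delta}>0,\qquad\frac{\mathbb E_{-\mathbf 1}\tau_{\{\mathbf 0,\mathbf 1\}}}{\mathbb E_{-\mathbf 1}\tau_{\mathbf 0}}\to\frac\alpha{\alpha+\delta}<1 .$$
So those three statements fail as written, and the correct limits are those of the chain in Theorem 2. The discrepancy is small on large tori, since $R\ge1/40$ and the bounds give $\delta\le8/(nKR^2)=O(1/(KL))$.
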